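\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\fs}{\omega_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Algebraic charts for K\"ahler manifolds with scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a polarised manifold with scalar curvature bounded below splits, up to a set of small volume, into regions modelled on Bergman metrics of bounded level, and we find the optimal growth of the number of regions. This form of the partial $C^0$ estimate needs no Ricci bound, survives collapsing, and is uniform over all constant scalar curvature K\"ahler manifolds of given dimension and degree.
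\end{abstract}

\section{Introduction}
Consider a polarised manifold $(X,L)$ of dimension $n$ with discrete automorphisms. Stoppa \cite{stoppa} showed that a constant scalar curvature K\"ahler (cscK) metric in $c_1(L)$ forces K-stability. Existence is now known to be equivalent to \emph{uniform} K-stability, by work of Chen--Cheng \cite{cc}, Boucksom--Jonsson \cite{bj}, Darvas--Zhang \cite{dz} and Trusiani \cite{trusiani}, among others.

These proofs are variational, and they do not describe the metrics when they \emph{degenerate}. This happens when a cscK manifold moves to the boundary of its moduli space, and along the continuity path on an unstable manifold. In the picture proposed by Donaldson \cite{don} the manifold should then break into algebraic pieces and collapsed regions. For K\"ahler--Einstein metrics, degenerating metrics are tied to algebraic geometry by the \emph{partial $C^0$ estimate}, which goes back to Tian \cite{tian}.

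\begin{theorem}[Donaldson--Sun \cite{ds}, Liu--Sz\'ekelyhidi \cite{ls}]\label{dsls}
If $\om\in c_1(L)$ has $\Ric\om\geq-\om$ and diameter at most $R$, then for some $k=k(n,R)$ the Bergman function of $L^k$ is bounded below by a positive constant depending only on $n,R$.
\end{theorem}

The point is that the level $k$ stays bounded as the metric degenerates. Neither hypothesis is available for cscK metrics. Zhang--Zhou \cite{zz} have developed a theory of this kind for cscK surfaces, under a non-collapsing assumption. Here we treat all dimensions, we allow collapsing, and we only assume a lower bound on the scalar curvature.

Let $X\subset\PP^M$ have degree $D$ and let $L=\mathcal{O}_X(1)$. A \emph{Bergman metric of level $k$} is a form $k^{-1}dd^c\log\sum|s_i|^2\in c_1(L)$, where $(s_i)$ is a basis of $H^0(X,L^k)$. For a K\"ahler form $\om=\fs|_X+dd^cu_0$, write $S_-$ for the negative part of the scalar curvature and put
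\[
\mu=D^{-1}\om^n,\qquad I(\om)=\int_X(\sup u_0-u_0)\,d\mu .
\]
On a fixed $X$, the quantity $I(\om)$ is Aubin's energy up to a bounded term.

\begin{theorem}\label{main}
Given $n,D,\Lambda$ and $0<\eps<1$, there are constants $k,C$ with the following property. Let $X\subset\PP^M$ be a smooth variety of dimension $n$ and degree $D$, and let $\om\in c_1(L)$ be a K\"ahler form with $\|S_-\|_{L^n(\mu)}\leq\Lambda$. Then there are disjoint open sets $X_1,\dots,X_N$, of volumes $v_a=\mu(X_a)$, and Bergman metrics $\om_1,\dots,\om_N$ of level $k$, such that
\begin{equation}\label{count}
\sum_a v_a\geq1-\eps,\qquad N\leq C\,(1+I(\om))^n,
\end{equation}
and on $X_a$
\begin{equation}\label{compare}
\om\leq C\om_a,\qquad C^{-1}v_a\,\om_a^n\leq\om^n\leq Cv_a\,\om_a^n .
\end{equation}
One can take $k\leq C_n\,(D(1+\Lambda)/\eps)^{2^{n-1}}$.
\end{theorem}

By \eqref{compare}, each $X_a$ fills a definite part of the projective manifold $(X,\om_a)$, and there $\om$ is at least a constant times $v_a\om_a$. So the two metrics are uniformly equivalent on pieces of definite volume. The pieces of small volume make up the collapsed region, and the theorem says that it too has algebraic charts of bounded degree. The exponent $n$ in \eqref{count} is optimal (Example \ref{sharp}). Without the curvature hypothesis no bound for $N$ in terms of $I(\om)$ holds (Remark \ref{needed}).

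\begin{corollary}\label{balls}
Under the same hypotheses, $C(1+I(\om))^n$ geodesic balls of radius $1$ cover a subset of $(X,\om)$ of $\mu$-measure at least $1-\eps$, where $C=C(n,D,\Lambda,\eps)$.
\end{corollary}

The genus bound for a curve section gives $K_X\cdot L^{n-1}\leq D^2$, so a cscK metric has $S\geq-nD$. Hence \emph{both results hold for all cscK manifolds, with constants depending only on $n,D,\eps$}, however close $X$ is to a singular, reducible or nonreduced scheme. They also apply to the equations $S-\tr_\om\chi=\mathrm{const}$, $\chi\geq0$, of the continuity path in \cite{cc}.

\begin{remark}
Unlike Theorem \ref{dsls}, our result discards a set of volume $\eps$. It gives no pointwise bound on the Bergman function and does not identify Gromov--Hausdorff limits, so it does not establish Donaldson's picture in full. Working outside a set of small volume is familiar from Y.~Li's approach to collapsing Calabi--Yau metrics \cite{li}. In that case the volume form is algebraic from the outset.
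\end{remark}

The proof has two independent halves. The first shows that outside a set of small volume, $\log\om^n$ agrees with a difference of plurisubharmonic (psh) functions of bounded degree. The second is a statement about such differences, with no curvature in it.

Let $\LL_\beta(\CC^m)$ be the class of psh functions $q\not\equiv-\infty$ with $q\leq\beta\log(1+|x|^2)+O(1)$. Write $\lambda$ for Lebesgue measure, $\Delta^m$ for the closed unit polydisc, and $\gamma$ for the product of the Fubini--Study probability measures on $(\PP^1)^m$. A \emph{chart of degree $d$} is a dominant rational map $f\colon\CC^m\dashrightarrow(\PP^1)^m$ whose components are quotients of polynomials of degree at most $d$. The measure $f^*\gamma$ then has mass at most $d^m$.

\begin{proposition}\label{key}
Let $\beta\geq1$, let $p,q\in\LL_\beta(\CC^m)$, and suppose $\nu=e^{p-q}\lambda$ has finite mass $\|\nu\|$. For every $\delta>0$ and every integer $T\geq0$ there is a Borel covering
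\[
\Delta^m\subset E\cup E'\cup\bigcup_{\sigma\in\{0,\dots,T\}^m}\Omega_\sigma,
\qquad \nu(E)\leq\delta\|\nu\|,\quad \lambda(E')\leq C4^{-T},
\]
together with charts $f_\sigma$ of degree $C_m\beta^{2^{m-1}}$ and numbers $c_\sigma>0$, such that
\[
\nu\leq c_\sigma f_\sigma^*\gamma\ \text{ on }\Omega_\sigma,\qquad \sum_\sigma c_\sigma\leq C_\delta\|\nu\| .
\]
Here $C$ depends only on $m,\beta$, and $C_\delta$ only on $m,\beta,\delta$.
\end{proposition}

\begin{remark}
When $p,q$ are built from polynomials of bounded degree, this is close to the uniform estimates of Phong--Sturm \cite{ps} and the complex cells of Binyamini--Novikov \cite{bn}, which also treat one variable at a time. Here $p,q$ are arbitrary psh functions, and the algebraic structure has to be produced. In this respect the proposition is a quantitative relative of the conjecture of Jonsson--Musta\c{t}\u{a} \cite{jm} that jumping numbers are computed by quasi-monomial valuations, for which see \cite{xu,zhou}.
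\end{remark}

The argument thus combines:
\begin{enumerate}
\item An estimate of Alexandrov--Bakelman--Pucci type for the contact set of a psh envelope (Lemma \ref{abp}). The use of the arithmetic--geometric mean inequality on a contact set follows Cabr\'e \cite{cabre}; for envelopes as a source of a priori estimates see Guedj--Lu \cite{gl}.
\item Berndtsson's positivity theorem, used to eliminate a variable (Lemma \ref{marginal}).
\item The Ohsawa--Takegoshi theorem, used to restore that variable with an algebraic coordinate (Lemma \ref{frame}).
\end{enumerate}

\section{Some pluripotential theory}
We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\Ric\om=-dd^c\log\om^n$ and $S=\tr_\om\Ric\om$. Terms written $O(1)$ are not required to be uniform.

On a compact K\"ahler manifold $(Y,\theta)$, the mean of $\sup\chi-\chi$ is at most $C(Y,\theta)\beta$ for every $\beta\theta$-psh function $\chi$ \cite{gz}. We call this the \emph{compactness estimate}, and use it only on $\PP^m$ and $(\PP^1)^m$. For $\chi\in\LL_\beta(\CC^m)$, with $\bar\chi=\int\chi\,d\gamma$, it gives
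\begin{equation}\label{compact}
\sup_{\Delta^m}\chi\leq\bar\chi+C_m\beta,\qquad \int|\chi-\bar\chi|\,d\gamma\leq C_m\beta .
\end{equation}

\begin{theorem}[\cite{berman,tosatti}]\label{envelope}
Let $\theta$ be a smooth closed real $(1,1)$-form in a K\"ahler class on $X$, and let $h$ be a smooth function. The largest $\theta$-psh function $\psi\leq h$ is $C^{1,1}$. On $Z=\{\psi=h\}$ one has $\theta+dd^ch\geq0$, and $(\theta+dd^c\psi)^n=\mathbf{1}_Z(\theta+dd^ch)^n$.
\end{theorem}

\begin{theorem}[Berndtsson \cite{bo}]\label{berndtsson}
Let $\phi$ be a smooth semipositive weight on $\mathcal{O}(j)$ over $\CC^s\times\PP^1$. The norms $\int|g|^2e^{-\phi(x',\cdot)}d\lambda$, $x'\in\CC^s$, on polynomials $g$ of degree at most $j-2$ define a Hermitian bundle with Nakano, hence Griffiths, semipositive curvature.
\end{theorem}

\begin{theorem}[Ohsawa--Takegoshi \cite{ot}]\label{otthm}
Let $Y$ be Stein, $\phi$ psh, and $w$ a holomorphic function with $dw\neq0$ on $Y_0=\{w=0\}$. For each holomorphic form $\alpha$ of top degree on $Y_0$ there is a holomorphic form $\tilde\alpha$ of top degree on $Y$, equal to $\alpha\wedge dw$ along $Y_0$, with
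\[
\int_Y|\tilde\alpha|^2e^{-\phi}(1+|w|^2)^{-2}\leq C\int_{Y_0}|\alpha|^2e^{-\phi}.
\]
The constant $C$ is absolute.
\end{theorem}

The remainder of this section concerns one variable, and constants depend only on $\beta$. Fix a smooth radial probability density $\vartheta$ on $\CC$ which is positive exactly on the disc $B(0,4)$. A subscript $r$ denotes convolution with $r^{-2}\vartheta(\cdot/r)$. For $\ell(y)=\log|y|^2$ we have $\ell_r=\ell$ outside $B(0,4r)$, and
\[
|\nabla\ell_r|\leq C/r,\qquad |\ell_r(y)-\log\max(r,|y|)^2|\leq C .
\]
If $q\in\LL_\beta(\CC)$, then $dd^cq$ has mass at most $\beta$ and $q_r$ increases with $r$. The Riesz representation gives
\begin{equation}\label{riesz}
q_r-q=(\ell_r-\ell)*dd^cq\geq0,\qquad \int(q_r-q)\,d\lambda\leq Cr^2,\qquad |\nabla q_r|\leq C/r .
\end{equation}
We sort points by the scale at which they see a definite part of $dd^cq$, as in Christ \cite{christ}.

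\begin{definition}[Heavy points]
A point $y$ is \emph{$r$-heavy} if $dd^cq(B(y,r))>1/4$. Let $W_r$ be the set of such points. For $\rho\in\mathbb{Z}$ put $A_\rho=W_{2^{-\rho}}\setminus W_{2^{-\rho-1}}$.
\end{definition}

The $A_\rho$ are disjoint, and by Fubini's theorem
\begin{equation}\label{area}
\lambda(W_r)\leq4\pi\beta r^2 .
\end{equation}

\begin{lemma}\label{onevar}
Let $p,q\in\LL_\beta(\CC)$ with $dd^cq(\CC)>1/4$, and put $G=p-q$. Writing $r=2^{-\rho}$, we have
\[
\text{\emph{(a)}}\ \int_{A_\rho}e^{2(q_r-q)}d\lambda\leq Cr^2,\qquad
\text{\emph{(b)}}\ \sum_{\rho\in\mathbb{Z}}r^2\sup_\CC e^{G_r}\leq C\int_\CC e^Gd\lambda .
\]
\end{lemma}
\begin{proof}
(a) For $y\in A_\rho$ the measure $4\,dd^cq$ has mass at most $1$ on $B=B(y,r/2)$. By \eqref{riesz}, $2(q_r-q)(y)\leq C+\int_B\log(r/|y-z|)\,4\,dd^cq(z)$. Jensen's inequality gives
\[
e^{2(q_r-q)(y)}\leq C\Big(1+\int_B\frac{r}{|y-z|}\,dd^cq(z)\Big).
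\]
Now integrate in $y$ and use \eqref{area}.

(b) Let $\nu=e^G\lambda$. Fix $y$ and $r$, and let $R=2^{-j}$ be the smallest dyadic radius $R\geq r$ for which $y$ is $R$-heavy. If $R>r$, then $B(y,R/2)$ has mass at most $1/4$. So in all cases $(q_R-q_r)(y)\leq C+\frac12\log(R/r)$. Since $p_r\leq p_R$,
\[
r^2e^{G_r(y)}\leq C(r/R)\,R^2e^{G_R(y)} .
\]
Choose an integer $i_0$ with $4^{i_0}\geq8\beta$. By \eqref{area}, the set $B'=B(y,R)\setminus W_{2^{-i_0}R}$ has area at least $\pi R^2/2$. Its points are $2R$-heavy, so $B'\subset A_{j-1}\cup\dots\cup A_{j+i_0}$. By \eqref{riesz}, the mean of $|G-G_R(y)|$ over $B'$ is bounded. Jensen's inequality then gives $R^2e^{G_R(y)}\leq C\nu(B')$. Therefore
\[
r^2\sup e^{G_r}\leq C\sum_{j\leq\rho}2^{j-\rho}\sum_{i=j-1}^{j+i_0}\nu(A_i),
\]
and we sum over $\rho$.
\end{proof}

\begin{lemma}\label{jets}
There is an absolute integer $l\geq3$ with the following property. Let $\beta\geq1$ be an integer and let $q\in\LL_\beta(\CC)$ equal $\beta\log|y|^2+O(1)$ near infinity. Give the space $V$ of polynomials of degree at most $\kappa=l\beta-2$ the norm $\|g\|^2=\int|g|^2e^{-lq_r}d\lambda$. If $y$ is $r$-heavy, then both singular values of
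\[
T_y\colon V\to\CC^2,\qquad T_yg=re^{-lq_r(y)/2}\,\big(g(y),\,rg'(y)\big)
\]
lie between $C^{-1}$ and $C$.
\end{lemma}
\begin{proof}
We may take $y=0$, $r=1$ and $q_1(0)=0$. Then $q_1$ is bounded on $B(0,2)$ by \eqref{riesz}, and the upper bound follows from Cauchy's estimates.

Fix a cutoff $\chi$ supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Since $0$ is $1$-heavy, the Laplacian of $q_1$ on $B(0,2)$ is bounded below by an absolute positive constant. Hence for a large absolute $l$ the weight $\phi=lq_1+2\chi\log|y|^2$ is subharmonic, with Laplacian at least $1$ on $B(0,2)$. H\"ormander's estimate solves $\bar\partial h=(a+by)\bar\partial\chi$ with $\int|h|^2e^{-\phi}d\lambda\leq C(|a|^2+|b|^2)$. The pole of $\phi$ forces $h=O(y^2)$ at $0$. Thus $g=(a+by)\chi-h$ is entire, $T_0g=(a,b)$, and $\|g\|^2\leq C(|a|^2+|b|^2)$. An entire function of finite norm belongs to $V$.
\end{proof}

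We use this through random polynomials. Let $g,\tilde g$ be independent centred complex Gaussians in $V$, with covariance between $K^{-1}$ and $K$, and let $y$ be $r$-heavy. Then $\xi=T_yg$ and $\tilde\xi=T_y\tilde g$ are Gaussians whose covariances range over a compact set of positive matrices. The density of $(g/\tilde g)^*\fs$ at $y$ is
\[
\frac{|\xi_1\tilde\xi_2-\xi_2\tilde\xi_1|^2}{\pi r^2(|\xi_1|^2+|\tilde\xi_1|^2)^2},
\]
and the distance from $y$ to the roots of $g$ is at most $\kappa|g(y)/g'(y)|=\kappa r|\xi_1/\xi_2|$. So for each $\eta>0$ there is $c=c(\beta,K,\eta)>0$ such that, with probability at least $1-\eta$,
\begin{gather}
g\text{ has a root in }B(y,r/c),\label{root}\\
(g/\tilde g)^*\fs\geq c\,r^{-2}\lambda\ \text{ at }y.\label{density}
\end{gather}

\section{Proof of Theorem \ref{main}}
We first deduce the theorem and its corollary from Proposition \ref{key}. In this part constants depend only on $n,D,\Lambda,\eps$.

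We may assume that $X$ spans $\PP^M$, so that $M\leq n+D-1$. Cycles of dimension $n$ and degree $D$ form a compact family. Hence some linear subspace of dimension $M-n-1$ lies at distance at least $C^{-1}$ from $X$. Orthogonal projection from it is a finite map $\pi\colon X\to\PP^n$ of degree $D$, and the potentials of $\pi^*\fs$ and $\fs|_X$ differ by at most $C$. Write
\[
\om=\pi^*\fs+dd^cu,\quad \sup u=0,\qquad \mu=e^F\pi^*\fs^n .
\]
Then $\int(-u)\,d\mu\leq I(\om)+C$. The function $F$ is smooth off the ramification divisor and tends to $+\infty$ along it.

\begin{lemma}\label{abp}
Let $0<\tau<1/(n+1)$ and $\theta=(1-(n+1)\tau)\pi^*\fs$. There is a continuous $\theta$-psh function $\psi\leq C_n$ with $\psi\leq u+\tau F$, such that $Z=\{\psi=u+\tau F\}$ satisfies
\[
\mu(Z)\geq1-\tau\,(n(n+1)+\Lambda).
\]
\end{lemma}
\begin{proof}
Let $\chi\leq u+\tau F$ be $\theta$-psh. Its maximum along the fibres of $\pi$ defines an $\fs$-psh function $\chi^\sharp$ on $\PP^n$. Since $u\leq0$, we have $\int e^{\chi^\sharp/\tau}\fs^n\leq\int_Xe^F\pi^*\fs^n=1$. So $\chi^\sharp$ has nonpositive mean, and $\chi\leq C_n$ by the compactness estimate.

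Truncate $u+\tau F$ to a smooth function $h\leq u+\tau F$ on $X$, with equality on $\{h<C_n+1\}$. Let $\psi$ be its envelope, as in Theorem \ref{envelope}. Then $\psi\leq C_n$, so $Z=\{\psi=h\}$ and $h=u+\tau F$ near $Z$. There $dd^cF=(n+1)\pi^*\fs-\Ric\om$, so that $\theta+dd^ch=\om-\tau\Ric\om$. This form is semipositive on $Z$. The arithmetic--geometric mean inequality now gives
\[
(1-(n+1)\tau)^n=\frac1D\int_Z(\om-\tau\Ric\om)^n\leq\int_Z\Big(1+\frac{\tau S_-}{n}\Big)^nd\mu .
\]
By Minkowski's inequality, $1-(n+1)\tau\leq\mu(Z)^{1/n}+\tau\Lambda/n$. The claim follows from Bernoulli's inequality.
\end{proof}

Choose $\tau$ with $\tau(n(n+1)+\Lambda)=\eps/8$. Let $\CC^n\subset\PP^n$ be one of the $n+1$ standard affine charts. On its preimage the functions
\[
\hat u=u+\log(1+|\pi|^2),\qquad \hat\psi=\psi+(1-(n+1)\tau)\log(1+|\pi|^2)
\]
are psh. Write $\fs^n=c_n(1+|x|^2)^{-n-1}\lambda$. Lemma \ref{abp} says that $\mu\geq c_ne^{(\hat\psi-\hat u)/\tau}\pi^*\lambda$, with equality on $Z$. Counting preimages with multiplicity, set
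\[
q(x)=\frac1\tau\sum_{\pi(z)=x}\hat u(z),\qquad
p(x)=q(x)+\frac1\tau\max_{\pi(z)=x}(\hat\psi-\hat u)(z)+\log c_n .
\]
Both are continuous. Off the branch locus $p$ is locally a maximum of sums of psh functions. Hence $p,q\in\LL_{D/\tau}(\CC^n)$. The measure $\nu=e^{p-q}\lambda$ satisfies $\nu\leq\pi_*\mu$, so $\|\nu\|\leq1$, and $\mu\leq\pi^*\nu$ on $Z$.

By Chebyshev's inequality, $-u\leq C(1+I(\om))$ outside a set of $\mu$-measure $\eps/8$. Since $F=(\psi-u)/\tau$ on $Z$, there is $Z'\subset Z$ with $\mu(Z')\geq1-\eps/4$ on which $F\leq C(1+I(\om))$. Apply Proposition \ref{key} to $\nu$. Its exceptional sets satisfy
\[
\mu(Z'\cap\pi^{-1}E)\leq D\delta,\qquad \mu(Z'\cap\pi^{-1}E')\leq Ce^{C(1+I(\om))}4^{-T}.
\]
We make both bounds at most $\eps/(8(n+1))$, with $T\leq C(1+I(\om))$.

The $n+1$ unit polydiscs cover $\PP^n$. Collect the sets $Z'\cap\pi^{-1}\Omega_\sigma$ from all of them and make them disjoint. We obtain at most $(n+1)(T+1)^n$ Borel sets $Y_a$, maps $\Phi_a=f_a\circ\pi$ with $f_a$ a chart of degree $d\leq C_n(D/\tau)^{2^{n-1}}$, and numbers $c_a>0$, such that
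\begin{equation}\label{charts}
\sum_a\mu(Y_a)\geq1-\eps/2,\qquad \mu\leq c_a\Phi_a^*\gamma\ \text{ on }Y_a,\qquad \sum_ac_a\leq C .
\end{equation}

Each component of $\Phi_a$ is given by two sections of $L^d$. Put $k=nd$, and let $s_j\in H^0(X,L^k)$ be the $2^n$ products of one section from each pair. Off their common zeros, $\theta_a=dd^c\log\sum|s_j|^2$ is the pullback of the product metric of $(\PP^1)^n$, so $\theta_a^n=n!\,\Phi_a^*\gamma$. Adjoining a small multiple of a basis to the $s_j$ gives Bergman metrics which converge smoothly to $\theta_a/k$ off these zeros. So, after removing an arbitrarily small volume from $Y_a$, there is a Bergman metric $\om_a$ such that
\[
\mu\leq b_a\mu_a\ \text{ on }Y_a,\qquad \mu_a=D^{-1}\om_a^n,\qquad b_a=2Dk^nc_a .
\]

Let $\eta>0$. Remove from $Y_a$ the points where $\tr_{\om_a}\om>n/\eta$. Since $\int\tr_{\om_a}\om\,d\mu_a=n$, they have $\mu$-measure at most $\eta b_a$. Remove also the points where $\mu<\eta b_a\mu_a$, at the same cost. Discard the piece if what remains has measure less than $\eta b_a$. The total loss is at most $3\eta\sum b_a$, and we fix $\eta$ so that this is less than $\eps/4$. On each surviving piece
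\[
\om\leq(n/\eta)\,\om_a,\qquad \eta b_a\mu_a\leq\mu\leq b_a\mu_a,
\]
and its measure lies between $\eta b_a$ and $b_a$. This gives \eqref{compare}. Finally replace the pieces by compact subsets of almost the same measure, and these by small disjoint open neighbourhoods. Theorem \ref{main} follows.

\begin{proof}[Proof of Corollary \ref{balls}]
The map $\Phi_a$ is a covering of bounded degree over a Zariski open set $U\subset\CC^n$. For $z\in U$ let $w(z)$ be the sum, over the sheets, of the trace of $\om$ with respect to the Euclidean metric. On the cube $Q_R=[-R,R]^{2n}$ we have $\int_{Q_R}w\,d\lambda\leq C_R\int\om\wedge\theta_a^{n-1}\leq C_R$.

Divide $Q_R$ into cubes $Q$ of side $h$. For almost all $z,z'\in Q$ the segment between them lies in $U$, and its lifts have length at most $Ch\int_0^1\sqrt{w}((1-t)z+tz')\,dt$. The mean of this over $z,z'$ is at most $Ch$ times the mean of $\sqrt w$ over $Q$. Choose $z_Q\in Q\cap U$ for which the same bound holds for the mean over $z'$. Then, for $z'\in Q_R$ outside a set of measure $C_Rh$, every preimage of $z'$ is at distance less than $1$ from a preimage of some $z_Q$.

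Taking $R$ large and then $h$ small, boundedly many unit balls cover all but $\eta$ of the mass of $\Phi_a^*\gamma$. By \eqref{charts}, the uncovered part of $\bigcup Y_a$ has measure at most $C\eta$. We choose $\eta$ so that this is at most $\eps/2$.
\end{proof}

It remains to prove Proposition \ref{key}. From here on constants depend on $m,\beta$ and on the parameters indicated. We argue by induction on $m$, the case $m=0$ being trivial.

\medskip\noindent\emph{Reduction to smooth data.} We may take $\beta$ to be an integer. Let $\tilde q\geq q$ be the regularised maximum of a mollification of $q$ and of $(\beta+m+1)\log(1+|x|^2)-j$. For a fine mollification and large $j$, the set $\{\tilde q>q+1\}$ has arbitrarily small $\nu$-measure. By dominated convergence, a fine mollification $\tilde p\geq p$ satisfies $\int e^{\tilde p-\tilde q}d\lambda\leq2\|\nu\|$. Off the small set we have $\nu\leq e^{1+\tilde p-\tilde q}\lambda$, so it suffices to treat $\tilde p,\tilde q$. We also add $(m+4)^2\log(1+|x|^2)$ to both.

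After increasing $\beta$ by a dimensional constant, we may therefore assume that $p,q$ are smooth and that $q=\beta\log(1+|x|^2)+\mathrm{const}$ outside a compact set. Write $x=(x',y)\in\CC^s\times\CC$ with $s=m-1$, and put $G=p-q$. Apply the notation of Section 2 in the variable $y$. This defines $p_r,q_r\in\LL_\beta(\CC^m)$, sets $W_r,A_\rho\subset\CC^m$, and norms $\|\cdot\|_{x'}$ on $V$ depending on $r$. The term added last ensures that $\Delta^m\subset W_1$.

The weight $lq_r$ extends smoothly to $\mathcal{O}(l\beta)$ over $\CC^s\times\PP^1$, so Theorem \ref{berndtsson} applies to these norms. If $|g|$ is the norm of the coefficient vector of $g$, integration over $|y|\leq1$ shows that
\begin{equation}\label{growth}
\log\|g\|^2_{x'}\geq\log|g|^2-l\beta\log(1+|x'|^2)-O(1).
\end{equation}

\medskip\noindent\emph{Eliminating a variable.} We replace the supremum of $G_r$ over heavy points by a difference of psh functions of $x'$.

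\begin{lemma}\label{marginal}
For each $r>0$ there are $p',q'\in\LL_{2l\beta^2}(\CC^s)$ such that
\[
(p'-q')(x')\leq\sup_{y\in\CC}G_r(x',y)\quad\text{for all }x',
\]
and $G_r(x',y)\leq(p'-q')(x')+C$ for all $(x',y)\in W_r$.
\end{lemma}
\begin{proof}
For $g=a\prod_{i=1}^\kappa(y-\alpha_i)\in V$ with $a\neq0$, put
\[
Q(x',g)=\beta\log|a|^2+\sum_iq_r(x',\alpha_i),\qquad P(x',g)=Q(x',g)+\max_iG_r(x',\alpha_i).
\]
These functions are continuous. Where the roots are distinct they are locally maxima of sums of psh functions, so they are psh on $\{a\neq0\}$. Mahler's inequality $|a|^2\prod(1+|\alpha_i|^2)\leq2^\kappa|g|^2$ gives
\begin{equation}\label{PQ}
P,\,Q\leq\beta\log|g|^2+\kappa\beta\log(1+|x'|^2)+O(1).
\end{equation}
So they extend to psh functions on $\CC^s\times V$. Replacing $g$ by $tg$ adds $\beta\log|t|^2$ to each. Define
\[
q'(x')=\max_{\|g\|_{x'}=1}Q(x',g),\qquad p'(x')=\max_{\|g\|_{x'}=1}P(x',g).
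\]
These are finite and upper semicontinuous, and they have the required growth by \eqref{growth} and \eqref{PQ}.

To see that $q'$ is psh, fix $x'_0$ and a maximiser $g_0$. Extend $g_0$ to a local holomorphic section $g(x')$ whose covariant derivative vanishes at $x_0'$. Griffiths semipositivity gives $dd^c\log\|g(x')\|^2_{x'}\leq0$ at $x_0'$. Moreover
\[
q'(x')\geq Q(x',g(x'))-\beta\log\|g(x')\|^2_{x'},
\]
with equality at $x_0'$. So on any complex line through $x_0'$, the mean of $q'$ over the circle of radius $t$ is at least $q'(x_0')-o(t^2)$. By the Blaschke--Privalov criterion, $q'$ is psh. The same proof applies to $p'$.

The first inequality of the lemma holds because $P\leq Q+\sup_yG_r$. For the second, let $(x',y)\in W_r$ and choose $g$ uniformly on the unit sphere of $\|\cdot\|_{x'}$. By the compactness estimate on $\PP(V)$, we have $Q(x',g)\geq q'(x')-C$ with probability at least $3/4$. By \eqref{root}, $g$ has a root within $Cr$ of $y$ with probability at least $3/4$. Pick $g$ with $a\neq0$ having both properties. Since $|\nabla_yG_r|\leq C/r$, we get $p'(x')\geq P(x',g)\geq q'(x')+G_r(x',y)-C$.
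\end{proof}

\medskip\noindent\emph{Restoring the variable.} Over most of any chart of the base, the norms $\|\cdot\|_{x'}$ have an almost orthonormal frame of bounded degree.

\begin{lemma}\label{frame}
Let $f$ be a chart of degree $d$ on $\CC^s$ and let $r,\eta>0$. There are polynomials $g_0,\dots,g_\kappa$ on $\CC^m$, of degree at most $l\beta+2sd$ and of degree at most $\kappa$ in $y$, and a nonzero polynomial $B(x')$, with the following property. Outside a set of $f^*\gamma$-measure at most $\eta$, the Gram matrix $\Gamma(x')$ of the vectors $g_i(x',\cdot)/B(x')$ for $\|\cdot\|_{x'}$ has eigenvalues in $[K^{-1},K]$. Here $K=K(m,\beta,d,\eta)$.
\end{lemma}
\begin{proof}
For $s=0$ take an orthonormal basis. Let $s\geq1$, and allow constants to depend on $d$. Write $f_j=a_j/b_j$ and put $B=\prod_jb_j^2\cdot\det(\partial f/\partial x')$, a polynomial of degree at most $2sd$. Choose affine Zariski open sets $\tilde U,U\subset\CC^s$ such that $\prod b_j\neq0$ on $\tilde U$ and $f\colon\tilde U\to U$ is a finite covering. It has at most $d^s$ sheets. Fix $z^0\in U\cap\Delta^s$, to be specified below.

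At each point of $f^{-1}(z^0)$ choose an orthonormal basis of $V$. The $i$-th vectors, multiplied by $dy$, define a holomorphic $1$-form on $f^{-1}(z^0)\times\CC$. Extend it by applying Theorem \ref{otthm} $s$ times. At step $j$ use $w=f_j-z^0_j$ and the weight $lq_r+2\sum_{j'<j}\log(1+|f_{j'}-z^0_{j'}|^2)$. The result is a form $h_i\,dy\wedge df_1\wedge\dots\wedge df_s$ on $\tilde U\times\CC$ with
\begin{equation}\label{trace}
\int\|h_i(x',\cdot)\|^2_{x'}\,f^*\gamma\leq C .
\end{equation}
Up to a constant factor, $f^*\gamma=|B|^2\prod(|a_j|^2+|b_j|^2)^{-2}\lambda$. So $g_i=Bh_i$ satisfies $\int|g_i|^2(1+|x|^2)^{-l\beta-2sd}d\lambda<\infty$, and it extends to a polynomial of degree at most $l\beta+2sd$. By \eqref{trace} its degree in $y$ is at most $\kappa$, and $\int\tr\Gamma\,f^*\gamma\leq C$.

We next bound the determinant from below. Let $H(x')$ be the Gram matrix of $1,y,\dots,y^\kappa$, and let $\mathbf{g}(x')$ be the matrix of coefficients of the $g_i$. Then $\log\det\Gamma=\chi_1-\chi_2$, where
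\[
\chi_1=\log|\det\mathbf{g}|^2,\qquad \chi_2=(\kappa+1)\log|B|^2-\log\det H .
\]
By Theorem \ref{berndtsson} and \eqref{growth}, both lie in $\LL_{C_1}(\CC^s)$ for a uniform $C_1$. Note that $\chi_2$ does not depend on $z^0$.

By B\'ezout's theorem, the image of $(f,x_j)\colon\tilde U\to\CC^{s+1}$ is dense in a hypersurface of bounded degree. Hence there is a polynomial $R_j(z)\neq0$ such that $R_j(z)\prod_{f(x')=z}(t-x_j)$ is a polynomial in $(z,t)$ of bounded degree. With $R=\prod R_j$, Mahler's inequality gives
\[
\log|R(z)|^2+\sum_{f(x')=z}\log(1+|x'|^2)\leq C\log(1+|z|^2)+O(1).
\]
So the functions $\psi_i(z)=C_1\log|R(z)|^2+\sum_{f(x')=z}\chi_i(x')$ extend from $U$ to elements of $\LL_C(\CC^s)$.

Again $\psi_2$ does not depend on $z^0$. By \eqref{compact} we may therefore choose $z^0$ with $\psi_2(z^0)\geq\bar\psi_2-C$. As $\Gamma$ is the identity over $z^0$, we have $\psi_1(z^0)=\psi_2(z^0)$. Using \eqref{compact} once more,
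\[
\int\log\det\Gamma\,f^*\gamma=\bar\psi_1-\bar\psi_2\geq\psi_1(z^0)-\psi_2(z^0)-C=-C .
\]
Thus $\int(\tr\Gamma-\log\det\Gamma)\,f^*\gamma\leq C$. The function $t-\log t$ is positive and proper on $(0,\infty)$, so Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Normalise so that $\|\nu\|=1$. For $0\leq\rho\leq T$ let $r=2^{-\rho}$, take $p',q'$ from Lemma \ref{marginal}, and set $\nu_\rho=r^2e^{p'-q'}\lambda$ on $\CC^s$. Lemma \ref{onevar}(b), integrated over $x'$, gives
\begin{equation}\label{summable}
\sum_\rho\|\nu_\rho\|\leq C .
\end{equation}
Since $p\leq p_r$, the second inequality of Lemma \ref{marginal} gives
\begin{equation}\label{domination}
\nu\leq Ce^{q_r-q}\;\nu_\rho\otimes r^{-2}\lambda\quad\text{on }A_\rho .
\end{equation}
For a Borel set $A\subset A_\rho$, let $|A|(x')$ be $r^{-2}$ times the area of its slice over $x'$. This is bounded, by \eqref{area}. From \eqref{domination}, Lemma \ref{onevar}(a) and the Cauchy--Schwarz inequality we obtain
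\begin{equation}\label{small}
\nu(A)\leq C\int|A|^{1/2}\,d\nu_\rho .
\end{equation}

Apply the inductive hypothesis to $\nu_\rho$, with the same $T$ and a parameter $\delta_1$. It yields sets $E_\rho,E'_\rho,\Omega_{\rho\sigma}$, charts $f_{\rho\sigma}$ of degree $d=C_s(2l\beta^2)^{2^{s-1}}$, and weights with $\sum_\sigma c_{\rho\sigma}\leq C_{\delta_1}\|\nu_\rho\|$.

Fix $\eta>0$ and a pair $(\rho,\sigma)$, and apply Lemma \ref{frame} to $f=f_{\rho\sigma}$. Put
\[
f_m=\frac{\sum\xi_ig_i}{\sum\tilde\xi_ig_i},
\]
where the $\xi_i,\tilde\xi_i$ are independent standard complex Gaussians. Almost surely $\tilde f=(f,f_m)$ is a chart on $\CC^m$, of degree $l\beta+2sd\leq C_m\beta^{2^{m-1}}$. The density of $\tilde f^*\gamma$ is the density of $f^*\gamma$ times that of $f_m(x',\cdot)^*\fs$.

Let $A'\subset A_\rho$ be the set where this last density is less than $cr^{-2}$, with $c=c(\beta,K,\eta)$ as in \eqref{density}. A point of $A_\rho$ that does not lie over the exceptional set of Lemma \ref{frame} belongs to $A'$ with probability at most $\eta$. So $\int|A'|\,f^*\gamma$ has expectation at most $C\eta$, and we fix $f_m$ for which this bound holds. By \eqref{small} and the Cauchy--Schwarz inequality,
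\[
\nu\big(A'\cap(\Omega_{\rho\sigma}\times\CC)\big)\leq Cc_{\rho\sigma}\int|A'|^{1/2}f^*\gamma\leq Cc_{\rho\sigma}\eta^{1/2}.
\]

Let $E$ be the union of all these sets, of the sets $A_\rho\cap(E_\rho\times\CC)$, and of the sets $A''_\rho=A_\rho\cap\{e^{q_r-q}>1/\eta\}$. Lemma \ref{onevar}(a) gives $|A''_\rho|\leq C\eta^2$. Hence \eqref{small} and \eqref{summable} give
\[
\nu(E)\leq C\big(C_{\delta_1}\eta^{1/2}+\delta_1+\eta\big).
\]
Choosing first $\delta_1$ and then $\eta$, we make this at most $\delta$.

Let $E'$ be the union of $\Delta^m\cap W_{2^{-T-1}}$ and of the sets $A_\rho\cap(E'_\rho\times\CC)$. By \eqref{area}, $\lambda(E')\leq C4^{-T}(1+\sum_\rho4^{-\rho})\leq C4^{-T}$.

Since $\Delta^m\subset W_1$, the rest of $\Delta^m$ is covered by the $(T+1)^m$ sets $A_\rho\cap(\Omega_{\rho\sigma}\times\CC)\setminus E$. On each of them \eqref{domination} gives
\[
\nu\leq C\eta^{-1}c_{\rho\sigma}\,f^*\gamma\otimes r^{-2}\lambda\leq C(c\eta)^{-1}c_{\rho\sigma}\,\tilde f^*\gamma .
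\]
By \eqref{summable}, the sum of the new weights is bounded in terms of $m,\beta,\delta$. This completes the induction.
\end{proof}

\begin{remark}\label{needed}
Some curvature hypothesis is needed, already on $\PP^1$. Take
\[
\om=\frac{j-1}{j^2}\,dd^c\log(|z^j-1|^2+e^{-j})+\frac1j\,\fs .
\]
The potentials are uniformly bounded, so $I(\om)$ is bounded. As $j\to\infty$, all but $o(1)$ of the area is divided equally among the discs of radius $e^{-j/4}$ about the $j$-th roots of unity. A Bergman metric of level $k$ has density at most $C_k\operatorname{dist}(z,\Sigma)^{-2}$, where $\Sigma$ is the set of at most $k(k+1)$ zeros of the basis sections. So a set on which $\om\leq C\om_a$ meets these discs in area $O(1/j)$. This forces $N\geq cj$.
\end{remark}

\begin{example}[The exponent is optimal]\label{sharp}
On $X=(\PP^1)^n$ in its Segre embedding, take the product of the unit area metrics with density proportional to
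\[
(1+e^{-t}|z|^2)^{-1}(e^{-t}+|z|^2)^{-1},\qquad t\geq1 .
\]
This has positive Ricci curvature and $I(\om)\leq Ct$. If $\xi=(\log|z_i|^2)_i$, then $\xi_*\mu$ has density at most $Ct^{-n}$ on $\mathbb{R}^n$.

We claim that for each Bergman metric $\om_a$ of level $k$ and each $\eta>0$, there is a set $B\subset\mathbb{R}^n$ of measure at most $C(k,\eta)$ with $\mu_a\{\xi\notin B\}\leq\eta$. Compose the embedding defining $\om_a$ with a random unitary projection, to get a finite map $\Psi\colon X\to\PP^n$. By unitary invariance, the law of $\Psi^*\fs^n/\om_a^n$ is the same at every point and is independent of $\om_a$. So for some $\Psi$ we have $\mu_a\leq C(k,\eta)\Psi^*\fs^n$ outside a set of $\mu_a$-measure $\eta/2$. As in the construction of $p,q$ above, the sum of the $j$ largest values of $\xi_i$ on a fibre of $\Psi$ is a difference of $C_k\fs$-psh functions. By the compactness estimate, each of the ordered values is within a bounded distance of a constant outside a set of small measure. The claim follows.

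Now suppose that \eqref{compare} holds, and take $\eta=1/(2C)$. Then $\mu(X_a\cap\{\xi\notin B\})\leq v_a/2$, so $v_a\leq2\mu\{\xi\in B\}\leq C't^{-n}$. Hence $N\geq c\,t^n\geq c'(1+I(\om))^n$.
\end{example}

\end{document}
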